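\documentclass[doublecol,a4paper]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Loss and recovery of the remanent magnetisation in a hierarchical spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Loss and recovery of remanence in a spin glass}
\institute{}

\abstract{
The weak-field magnetisation of an Ising spin glass with independent random bonds and single-spin heat-bath dynamics is derived for sequences of temperature and field stops, on hierarchical lattices with a large branching number $b$. It is proved that a remanent magnetisation imprinted at a temperature $T_h$ is lost on cooling in zero field and regained on reheating, as has been observed in Cu(Mn). No tuning of $T_h$ is needed, and neither temperature chaos nor an effective dynamics is assumed. For $b\to\infty$ the whole curve is obtained in closed form. If $L$ is the largest length that follows the temperature, the curve tends at large $L$ to a universal cusp of width $\propto L^{-\zeta}$, with $\zeta=\frac12\log_2[\pi/(\pi-2)]$. On a fixed lattice with $b$ large enough, both the loss and the recovery become complete at long times. A parameter-free relation between loss and regrowth is also obtained.
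}

\begin{document}
\maketitle

\textbf{Introduction.} - A spin glass keeps a record of its past. Memory and rejuvenation have been measured for decades, and have recently been reproduced and quantified in large simulations\cite{janus,paga,review}. These studies mostly concern the response to a probing field.

A memory can also be read without any field. Mathieu, Hudl and Nordblad\cite{mhn} separated the magnetisation of Cu(Mn) into a relaxational and a frozen-in part. They found that the isothermal remanent magnetisation (IRM) left by a field stop at $T_h$ drops on cooling in zero field, but rises again, with its original direction, on reheating to $T_h$. The same maximum was then found in Au(Fe), but not in an Ising or an XY sample, and it was tentatively ascribed to the Dzyaloshinsky-Moriya interaction\cite{dim}. To our knowledge it has not been derived from a microscopic model, and its shape has not been calculated.

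The closest theoretical work is the ghost-domain scenario\cite{ylb,ghost}. There the overlap with a target state decays when the target is changed and grows back when it is restored, the change being imposed by hand. Frustration can produce such changes, an effect known as temperature chaos\cite{mbk,bm,mv}. On Migdal-Kadanoff lattices chaos is well documented\cite{nh,th}, and memory has been studied, mainly numerically, with a postulated dynamics which equilibrates one length scale after another\cite{sm,sym}. Single-spin dynamics on these lattices has been simulated at constant temperature\cite{rr}.

Here we start from the Hamiltonian and single-spin flips. For a large branching number we derive a scale-by-scale dynamics of the kind used in refs.~\cite{sm,sym}, and from it a formula for the magnetisation. The formula contains both parts identified in ref.~\cite{mhn}. It gives the depth, width and shape of the recovery peak, and shows that the partial effect seen in Cu(Mn) can become total.\\

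\textbf{Model.} - Let $G_0$ be a single bond. The diamond $G_k$, of length $2^k$, has two end sites joined by $b$ parallel branches. Each branch has a middle site, said to be of level $k$, which is joined to either end by a copy of $G_{k-1}$. This site and the interiors of the two copies form its \emph{cell}. The number of interior sites of $G_k$ is $V_k=b(1+2V_{k-1})\le(2b)^k$, with $V_0=0$. We take $b$ even.

The sample is made by replacing each bond of a finite graph $\Gamma$ by $G_m$. The sites of $\Gamma$, none of them isolated, are given level $m+1$. A site of level $k\le m$ has $2b^{k-1}$ neighbours, and one of level $m+1$ has at least $b^m$. All estimates are uniform in $\Gamma$. They thus cover the infinite Migdal-Kadanoff lattice ($\Gamma=G_{N-m}$, $N\to\infty$) as well as decorated cubic lattices.

The energy is
\begin{equation}
-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-\epsilon H(t)\sum_i\sigma_i ,\qquad \sigma_i=\pm1 .
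\end{equation}
The bonds are independent, with a common symmetric distribution on $[-1,1]$ which is not concentrated at zero. We call this distribution \emph{broad} if the support of $|J|$ contains two different non-zero values. The field is weak, with $|H|\le1$ and $\epsilon=b^{-5m}$. Each spin undergoes heat-bath updates at unit rate, at a temperature $T(t)$ which stays in a fixed interval $[T_-,T_+]\subset(0,\infty)$.

The spins start from a uniformly random configuration and evolve in zero field for a time $b$, up to $t=0$. A sequence of stops follows. A stop has \emph{rank} $r\in\{1,\dots,m\}$ if its duration $t_s$ obeys
\begin{equation}
b^{\,r-2/3}\le\ln t_s\le b^{\,r-1/3}.
\label{rank}
\end{equation}
During the first half of a stop $T$ and $H$ may vary in any prescribed way, which allows for cooling and heating ramps. During the second half they are constant. At least one stop has rank $m$. We write $(T_k,H_k)$ for the final temperature and field of the \emph{last stop of rank at least $k$}.

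The magnetisation $M$ is the final value of $\sigma_j/\epsilon$, averaged over the dynamics, the bonds and the sites of level $\le m$. (The remaining sites form a fraction at most $2/V_m$ of the sample.) The bond average is written $\E$. Positive constants $c$ and $C$ depend only on the bond distribution, on $T_\pm$ and on the number of stops. The symbol $o(1)$ refers to $b\to\infty$.\\

\textbf{Results and discussion.} - Two dimensionless couplings in series combine into
\[
F(X,Y)=\tfrac12\ln\frac{\cosh(X+Y)}{\cosh(X-Y)} .
\]
With $J$ and $J'$ two independent bonds, put $f_T=F(J/T,J'/T)$ and
\begin{align}
q(T,T')&=\E\Big[\tanh\frac{J+J'}{T}\tanh\frac{J+J'}{T'}\Big],\\
\cos\theta_1(T,T')&=\frac{\E f_Tf_{T'}}{(\E f_T^2\,\E f_{T'}^2)^{1/2}} .
\end{align}
Further angles in $[0,\pi/2]$ are defined by $\cos\theta_{n+1}=\varphi(\cos\theta_n)$, where
\begin{equation}
\varphi(\rho)=\frac{\sqrt{1-\rho^2}+\rho\arcsin\rho-1}{\pi/2-1}.
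\end{equation}
Since $\varphi'(\rho)=\arcsin\rho/(\pi/2-1)$, the function $\varphi$ is a series in $\rho^2$ with positive coefficients, and $\varphi(0)=0$, $\varphi(1)=1$. Hence
\begin{equation}
0\le\varphi(\rho)\le\rho^2,\qquad \varphi'(\rho)\le\varphi'(1)=\frac{\pi}{\pi-2}\equiv\Lambda^2 .
\label{phi}
\end{equation}

We begin with a formula which applies to zero-field-cooled, field-cooled, thermoremanent and IRM protocols alike.

\medskip\noindent
\textbf{Result 1.} \emph{Fix $m$ and the number, ranks and final temperatures of the stops. As $b\to\infty$, uniformly in the fields,}
\begin{equation}
M=\sum_{k=1}^m\frac{H_k}{T_k}A_k\,[W_k+o(1)]+O(b^{-3m}),
\label{main}
\end{equation}
\emph{where $W_1=1$ and, for $k\ge2$,}
\begin{equation}
W_k=\frac{q(T_1,T_k)}{2}\prod_{l=2}^{k-1}\Big[1-\frac{\theta_{l-1}(T_l,T_k)}{\pi}\Big].
\label{W}
\end{equation}
\emph{The amplitude $A_k$ is at least $cb^{2-2k}$, and depends on the stops only through $T_k,\dots,T_m$.}
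\medskip

If the last stop has rank $r$, the terms $k\le r$ follow the present field, and their number grows with the observation time. They are the relaxational part. The terms $k>r$ are the frozen-in part. Each is a stored polarisation, which shorter stops do not alter, multiplied by a factor $W_k$ which they do alter. The derivation takes five steps.

\emph{(i) High levels are frozen.} We show that a site $x$ of level $\ge2$, with $D$ neighbours, has a mean flip rate of at most $Ce^{-cD}$ at all times $t\ge0$.

Each neighbour $j$ is of level 1. It has a bond $J_j$ to $x$ and a bond $J'_j$ to one other site $y(j)$. The neighbours fall into $D/b$ groups, within each of which $y(j)$ is the same. Let $\Phi=\sigma_x\sum_jJ_j\sigma_j$. Just after an update of $j$, its term in $\Phi$ has the mean
\[
g_j=J_j\tanh[(J_j+\sigma_x\sigma_{y(j)}J_j'+\epsilon H\sigma_x)/T].
\]
For fixed spins and $\epsilon=0$, the $g_j$ are independent and bounded, and
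\[
\E g_j=\tfrac12\E\big[(J+J')\tanh[(J+J')/T]\big]\ge5a
\]
for some constant $a>0$. We apply Hoeffding's inequality to each of the $2^{D/b}$ choices of the signs $\sigma_x\sigma_{y(j)}$ and to a fixed fine grid of temperatures. As $g_j$ is Lipschitz in $T$ and $\epsilon H$, for large $b$ this gives $\sum_jg_j\ge4aD$ for all spins, temperatures and fields, except on a set of bonds of probability $Ce^{-cD}$. On that set we bound the flip rate by one.

Otherwise let $U=e^{-\gamma\Phi}$, with $\gamma=\min(a/4,1/T_+,1/2)$. An update of a neighbour changes $\Phi$ by at most 2, and $e^z-1\le z+z^2$ for $|z|\le1$. These updates therefore give $U$ a drift of at most
\[
U[\gamma(\Phi-4aD)+4\gamma^2D]\le\gamma U(\Phi-3aD).
\]
A flip of $x$ turns $U$ into $1/U$. This is an increase only if $\Phi>0$, and the flip rate is then at most $2U^2$. Such flips add at most $2U$ to the drift. Treating $\Phi\le aD$ and $\Phi>aD$ separately, we find for large $b$
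\[
\frac{d\langle U\rangle}{dt}\le-\gamma aD\langle U\rangle+CDe^{-\gamma aD}.
\]
Initially $U\le e^{\gamma D}$, so $\langle U\rangle\le Ce^{-\gamma aD}$ once a time $b\ge2/a$ has passed. The flip rate never exceeds $2U$, which proves the claim.

\emph{(ii) Low levels equilibrate.} If the spins above level $r$ are held fixed, the cells of level $r$ evolve independently. We bound their relaxation time $\tau$ by the cutwidth method of ref.~\cite{bkmp}. Suppose that each pair of configurations $\sigma,\sigma'$ is joined by a path of at most $v$ flips, with weight $P_{\rm eq}(\sigma)P_{\rm eq}(\sigma')$. Then $\tau$ is at most $v$ times the largest ratio of the total weight passing through a transition to the equilibrium flux through it\cite{lp}.

Order the $v=1+2V_{r-1}$ sites of a cell recursively, first the middle site and then its sub-cells one by one. An initial segment is joined to the rest of the cell only through the middle sites of unfinished cells, at most one per level. It is thus cut off by at most $\sum_{l\le r}2b^{l-1}\le4b^{r-1}$ bonds. Go from $\sigma$ to $\sigma'$ by flipping spins in this order. An intermediate state $\xi$ equals $\sigma'$ on an initial segment and $\sigma$ elsewhere. Let $\xi'$ be the opposite mixture. For a given transition $\xi'$ determines the pair, and
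\[
P_{\rm eq}(\sigma)P_{\rm eq}(\sigma')\le e^{16b^{r-1}/T}P_{\rm eq}(\xi)P_{\rm eq}(\xi'),
\]
because all energy terms cancel except those of the cut bonds. Every flip rate is at least $e^{-Cb^{r-1}}$. Summing over $\xi'$ gives $\tau\le e^{Cb^{r-1}}$.

At the end of a stop of rank $r$, the total variation distance of a cell from equilibrium is at most $e^{-t_s/2\tau}/\min P_{\rm eq}$\cite{lp}. Since $\min P_{\rm eq}\ge e^{-C(2b)^r}$, eq.~(\ref{rank}) makes this less than $e^{-b^r}$, for large $b$ and every $r$.

Now consider one copy of $G_m$, including its ends. When driven by the same random numbers, the true and the constrained dynamics agree in this copy until a spin above level $r$ flips. By (i) this has probability at most $CV_m\exp(b^{r-1/3}-cb^r)$. Up to these errors, a stop of rank $r$ redraws the levels $\le r$ from their conditional Gibbs distribution and leaves the others alone. The errors of successive stops add. With $r_0$ the smallest rank used, the joint law of the bonds and the final spins of the copy is therefore within
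\begin{equation}
\delta=CV_m\exp(-cb^{r_0})
\label{delta}
\end{equation}
of the following law $\nu$. The ends keep their values from $t=0$. Then, for $k=m,\dots,1$, the spins of level $k$ are drawn from the Gibbs distribution at $(T_k,\epsilon H_k)$, conditioned on the higher levels and summed over the lower ones.

\emph{(iii) Expansion in the field.} In zero field, summing over the interior of $G_n$ leaves a coupling $K_n(T)$ between its ends. Here $K_0=J/T$, and $K_{n+1}$ is a sum of $b$ independent terms $F(X,Y)$, with $X$ and $Y$ independent copies of $K_n$. At $\epsilon=0$, a spin $x$ of level $k$ lying between the sites $y$ and $y'$ has the conditional mean $\tanh h_x$. Here $h_x=X\sigma_y+Y\sigma_{y'}$, with $X$ and $Y$ distributed as $K_{k-1}(T_k)$.

The mean of a spin inside a diamond is an odd, and hence linear, function of the two end spins. For $j\neq x$ in the cell of $x$, let $u_j$ be the coefficient of $\sigma_x$ in equilibrium at $T_k$, and $\tilde u_j$ the same coefficient under $\nu$. Set $\mu_x=1+\sum_ju_j$ and $\tilde\mu_x=1+\sum_j\tilde u_j$. Differentiating the conditional probabilities gives
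\[
\partial_\epsilon\ln\nu\big|_{\epsilon=0}=\sum_k\frac{H_k}{T_k}\sum_{x\ \text{of level}\ k}\mu_x(\sigma_x-\tanh h_x).
\]
Given the higher levels, the spins of level $k$ are independent. Given the levels $\ge k$, the mean total moment is linear in them, with coefficient $\tilde\mu_x$ for $\sigma_x$. The site $x$ therefore contributes $(H_k/T_k)\mu_x\tilde\mu_xS_x$ to the derivative of the total moment, where $S_x=\langle\sech^2h_x\rangle_\nu$.

Reversing all the bonds at a site $j\ne x$ of the cell preserves the bond distribution. It changes the signs of $u_j$ and $\tilde u_j$ only. In particular it preserves $S_x$, since the evolution before $t=0$ starts from a uniform distribution and takes place in zero field. All cross terms in $\mu_x\tilde\mu_x$ thus average to zero. The same gauge symmetry removes the magnetisation at $\epsilon=0$.

Finally $|\partial_\epsilon\ln\nu|\le CmV_m$ and $|\partial^2_\epsilon\ln\nu|\le CmV_m^2$. Taylor's formula then yields
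\begin{equation}
M=\sum_k\frac{H_k}{T_k}A_k\frac{\E S_x\omega_x}{\E S_x}+O(m^2V_m^2\epsilon+\delta/\epsilon),
\label{lin}
\end{equation}
where $\E$ includes an average over the sites $x$ of level $k$, and
\[
\omega_x=\frac{1+\sum_ju_j\tilde u_j}{1+2V_{k-1}},\qquad A_k=\frac{(2b)^{m-k}V_k}{V_m}\,\E S_x .
\]

The prefactor in $A_k$ lies between $1/2$ and 1, and clearly $A_1\ge c$. For $k\ge2$, as $b$ is even, $X$ is the difference of two independent, identically distributed variables bounded by $b^{k-1}/T_-$. Their range is covered by $Cb^{k-1}$ unit intervals. By the Cauchy-Schwarz inequality they fall in the same one with probability at least $cb^{1-k}$. The same holds independently for $Y$. When $|X|,|Y|\le1$ we have $S_x\ge\sech^22$ whatever the higher spins, and so $A_k\ge cb^{2-2k}$.

\emph{(iv) Couplings at two temperatures.} The mean of a middle spin between ends $(\sigma,\sigma')$ is $z\cdot(\sigma,\sigma')$, where
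\[
z_{1,2}=\tfrac12[\tanh(X+Y)\pm\tanh(X-Y)].
\]
We show that, for $X$ and $Y$ distributed as $K_n$ with $n\ge1$,
\begin{equation}
\E\,z_1(T)z_1(T')=\tfrac12-\theta_n(T,T')/\pi+o(1),
\label{zz}
\end{equation}
and that the error is uniform in $n$ if $T=T'$ or $\theta_1>0$. Gaussian treatments of this recursion and of its chaos exponent go back to refs.~\cite{gardner,nh,th}. We give the argument because the uniformity is needed below.

Let $s_n^2=\E K_n^2$. We claim that $s_n^2\ge cb$ and that the $b$ symmetric terms of $K_n$ have kurtosis at most $C$. This is clear for $n=1$. If it holds for $n$, then for large $b$ we have $\E K_n^4\le4s_n^4$, and by the Berry-Esseen theorem the distribution function of $K_n/s_n$ is within $Cb^{-1/2}$ of the normal one. From
\[
|F|\le\min(|X|,|Y|)\le|F|+\tfrac12\ln2
\]
we get $\E F^4\le4s_n^4$ and $\E F^2\ge c_1s_n^2$, with $c_1$ an absolute constant. This proves the claim for $n+1$.

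Let $\rho_n$ be the correlation coefficient of $K_n(T)$ and $K_n(T')$. Take any sequence $b\to\infty$, $n=n(b)$, along which $\rho_n\to\rho$. By Lyapunov's theorem the normalised pair becomes Gaussian, so that $X+Y$ and $X-Y$ become independent. The fourth-moment bound lets second moments pass to the limit, in which
\begin{align*}
z_1&\simeq\tfrac12[\sgn(X+Y)+\sgn(X-Y)],\\
F&\simeq\tfrac12(|X+Y|-|X-Y|).
\end{align*}
Standard normal variables with correlation $\rho$ obey $\E\sgn(ZZ')=\frac2\pi\arcsin\rho$ and $\E|ZZ'|=\frac2\pi(\sqrt{1-\rho^2}+\rho\arcsin\rho)$. Since the sequence was arbitrary, we have, uniformly in $n$,
\begin{align*}
\E\,z_1(T)z_1(T')&=\pi^{-1}\arcsin\rho_n+o(1),\\
\rho_{n+1}&=\varphi(\rho_n)+o(1).
\end{align*}
As $\rho_1=\cos\theta_1$, eq.~(\ref{zz}) follows for each $n$. If $T=T'$, then $\rho_n=1$ for all $n$. If $\theta_1>0$, eq.~(\ref{phi}) shows that $\rho_n$ enters any small interval around zero after a fixed number of steps, and for large $b$ stays there. In both cases the convergence is uniform.

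\emph{(v) Overlap of the moments.} For an interior site $j$ of $G_n$, write its mean as $e_j\cdot(\sigma,\sigma')$ in equilibrium at $T_k$, and as $\tilde e_j\cdot(\sigma,\sigma')$ under $\nu$. Define the $2\times2$ matrix
\[
\Omega_n=V_n^{-1}\sum_je_j\tilde e_j^{\,\mathsf T}.
\]
Gauge symmetry at one end and the exchange of the two ends give $\E\Omega_n=w_nI$ for a number $w_n$. For $n=1$ the cross terms are odd under $J\leftrightarrow J'$, and $w_1=q(T_1,T_k)/2\ge c$.

Averaging over the middle spin shows that $\Omega_{n+1}$ is the mean of $b$ independent copies of
\begin{equation}
\frac{z\tilde z^{\mathsf T}+V_n\big(Q_L\Omega_n^L\tilde Q_L^{\mathsf T}+Q_R\Omega_n^R\tilde Q_R^{\mathsf T}\big)}{1+2V_n}.
\label{rec}
\end{equation}
Here $L$ and $R$ label the two halves of a branch,
\[
Q_L=\begin{pmatrix}1&z_1\\0&z_2\end{pmatrix},\qquad Q_R=\begin{pmatrix}z_1&0\\z_2&1\end{pmatrix},
\]
and $z$ and $\tilde z$ are taken at $T_k$ and $T_{n+1}$, respectively. Note that $Q_L\tilde Q_L^{\mathsf T}+Q_R\tilde Q_R^{\mathsf T}=I+2z\tilde z^{\mathsf T}$.

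Put $p=\sqrt b$, and let $d_n$ be the $L^p$ norm of $\|\Omega_n-w_nI\|$. By the Marcinkiewicz-Zygmund inequality\cite{mz}, the mean of $b$ independent copies of a centred variable has an $L^p$ norm at most $C\sqrt{p/b}$ times that of one copy. Thus $d_1\le Cb^{-1/4}$, and eq.~(\ref{rec}) gives
\begin{align*}
w_{n+1}&=w_n\big(\tfrac12+\E z_1\tilde z_1\big)+O(d_n+V_n^{-1}),\\
d_{n+1}&\le Cb^{-1/4}(|w_n|+d_n+V_n^{-1}).
\end{align*}
With eq.~(\ref{zz}), $\theta_n\le\pi/2$ and $V_{n+1}\ge2bV_n$, induction on $n$ shows for large $b$ that $d_n+V_n^{-1}\le b^{-1/5}w_n$ and
\begin{equation}
w_{n+1}=w_n\big[1-\theta_n(T_{n+1},T_k)/\pi+o(1)\big].
\label{wn}
\end{equation}

It remains to control the weight $S_x$, which selects the rare cells that are thermally active. For $n=k-1\ge1$,
\[
\omega_x=\frac{1+V_n[(\Omega_n^L)_{22}+(\Omega_n^R)_{11}]}{1+2V_n},
\]
so that $\|\omega_x-w_n\|_p\le b^{-1/5}w_n$. As $0\le S_x\le1$, H\"older's inequality gives $|\E S_x(\omega_x-w_n)|\le(\E S_x)^{1-1/p}\|\omega_x-w_n\|_p$. With the lower bound from (iii),
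\begin{equation}
\Big|\frac{\E S_x\omega_x}{\E S_x}-w_n\Big|\le(Cb^{2n})^{1/\sqrt b}\,b^{-1/5}w_n .
\label{tilt}
\end{equation}
At fixed $n$ the right-hand side is $o(1)$, and eq.~(\ref{wn}) gives $w_{k-1}\to W_k$. For $k=1$ we have $\omega_x=1$. Insertion in eq.~(\ref{lin}) proves Result 1.\\

We now turn to the IRM protocols of table~\ref{prot}. A field $H=1$ is applied at $T_h$ during a stop of rank $m$, and is zero afterwards. A stop of rank $n<m$ at $T_h$ then leaves the reference remanence $M_0$. Further stops of rank $\le n$ can change the temperatures $T_1,\dots,T_n$, that is, the state on lengths up to $L=2^n$. Define
\begin{equation}
R_n(T)=\frac{q(T,T_h)}{q(T_h,T_h)}\prod_{l=1}^{n-1}\Big[1-\frac{\theta_l(T,T_h)}{\pi}\Big].
\label{R}
\end{equation}
Let $g(\theta)=\arccos\varphi(\cos\theta)$, with iterates $g^{\circ j}$, and let $\kappa$ be the $L^2$ norm of $\partial_T(f_T/\|f_T\|_2)$ at $T_h$.

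\medskip\noindent
\textbf{Result 2.} \emph{After further zero-field stops of rank $\le n$,}
\begin{equation}
\lim_{b\to\infty}\frac{M}{M_0}=\frac{q(T_1,T_h)}{q(T_h,T_h)}\prod_{l=2}^{n}\Big[1-\frac{\theta_{l-1}(T_l,T_h)}{\pi}\Big].
\label{irm}
\end{equation}
\emph{A curve recorded with stops of rank $n$ is therefore reversible and equal to $R_n(T)$. If the bond distribution is broad, then for every $T_h$:}

\emph{(a) At fixed $T\ne T_h$, $LR_n(T)$ has a finite positive limit as $n\to\infty$.}

\emph{(b) One has $\kappa>0$. Let $\zeta=\log_2\Lambda\approx0.730$. If $n\to\infty$ at fixed $x=\kappa|T-T_h|(L/4)^\zeta$, then $R_n(T)$ tends to}
\begin{equation}
\Psi(x)=\prod_{j=0}^\infty\Big[1-\frac{\Theta(x\Lambda^{-j})}{\pi}\Big],
\label{Psi}
\end{equation}
\emph{where $\Theta(x)=\lim_{j\to\infty}g^{\circ j}(x\Lambda^{-j})$. This function depends neither on $T_h$ nor on the bond distribution. It has the cusp}
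\[
\Psi(x)=1-\frac{\Lambda x}{\pi(\Lambda-1)}+O(x^2),
\]
\emph{and for $x\ge1$ it lies between two positive multiples of $x^{-1/\zeta}$.}
\medskip

Only the terms $k>n$ of eq.~(\ref{main}) carry a field, and they all have $T_k=T_h$. Their amplitudes are the same in $M$ and $M_0$. Since $\theta_l(T_h,T_h)=0$, they also share one value of $W_k$. This gives eq.~(\ref{irm}).

We next check that $\kappa>0$, and that $\theta_1>0$ for $T\ne T_h$. When $J=J'=y$, one has $f_T=\frac12\ln\cosh v$ with $v=2y/T$. The reciprocal of its logarithmic derivative with respect to $\ln v$ is
\[
\frac{\ln\cosh v}{v\tanh v}=\int_0^1\frac{\tanh sv}{\tanh v}\,ds .
\]
This increases strictly with $v$, because the logarithmic derivative of the integrand is $2sv/\sinh2sv-2v/\sinh2v>0$. For two different positive values of $y$ in the support, the ratio of the two values of $f_T$ thus has a derivative in $T$ which never vanishes. Hence neither $f_{T'}$ with $T'\neq T$, nor $\partial_Tf_T$, is proportional to $f_T$, as required.

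By eq.~(\ref{phi}), $\cos\theta_l\le(\cos\theta_1)^{2^{l-1}}$. The product of the factors $2(1-\theta_l/\pi)$ therefore converges, which is (a).

For (b), note that
\[
1-\cos g(\theta)=\frac{1}{\pi/2-1}\int_0^\theta\Big(\frac\pi2-t\Big)\sin t\,dt .
\]
The map $g$ is thus increasing, and extends analytically through $0$ with slope $\Lambda>1$. By Koenigs' linearisation theorem\cite{milnor}, $g^{\circ j}(x\Lambda^{-j})$ converges uniformly near $x=0$ to a function $\Theta(x)=x+O(x^2)$. The relation $\Theta(\Lambda x)=g(\Theta(x))$ extends this convergence to all bounded intervals of $x\ge0$.

In the scaling limit $\theta_1\Lambda^{n-2}\to x$, so that $\theta_{n-1-j}\to\Theta(x\Lambda^{-j})$ for each $j$. Equation~(\ref{phi}) gives $1-\cos\theta_{l+1}\le\Lambda^2(1-\cos\theta_l)$, and hence the summable bound $\theta_{n-1-j}\le Cx\Lambda^{-j}$. The limit may then be taken factor by factor, while the ratio of the $q$'s tends to one. This is eq.~(\ref{Psi}), and the cusp follows by summing a geometric series. Lastly,
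\[
2^j\Psi(\Lambda^jx)=\Psi(x)\prod_{i=1}^j2\big[1-\Theta(\Lambda^ix)/\pi\big].
\]
As in (a), the product converges, uniformly for $1\le x\le\Lambda$. This gives the tail and completes the proof of Result 2.\\

In Result 2 the limit $b\to\infty$ is taken before that of long times. The loss and the recovery also become complete in a single model, with $b$ fixed.

\medskip\noindent
\textbf{Result 3.} \emph{Let the bond distribution be broad, and fix $T\ne T_h$ and $0<\eta<1$. For every sufficiently large even $b$, the following holds with $m=n+1$. After a zero-field stop of rank $n$ at $T$,}
\begin{equation}
|M|/M_0\le L^{-1+\eta}
\label{loss}
\end{equation}
\emph{for all large $n$. After one more zero-field stop of rank $n$ at $T_h$, $M/M_0\to1$ as $n\to\infty$.}
\medskip

Only the term $k=n+1$ appears in eq.~(\ref{lin}), and the errors in eq.~(\ref{wn}) are now uniform in $n$. Equations~(\ref{wn}) and (\ref{tilt}), together with part (a) above, bound this term at the temperature $T$ by $C'A_{n+1}[\frac12+o(1)]^n$, with $C'$ independent of $n$.

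A lower bound on $M_0$ needs one more argument. In this case all temperatures equal $T_h$, so $\Omega_n$ is positive semi-definite and $w_n\ge c[1-o(1)]^n$. Let $\lambda_n$ be its smallest eigenvalue. Markov's inequality gives $\Pr(\lambda_n<w_n/2)\le2b^{-1/5}\le1/32$. The first component of $Q_L^{\mathsf T}v$ is $v_1$, and the second component of $Q_R^{\mathsf T}v$ is $v_2$. Equation~(\ref{rec}) therefore implies
\[
\lambda_{n+1}\ge\tfrac13\min\big(\overline{\lambda_n^L},\overline{\lambda_n^R}\big),
\]
where the bars are averages over the $b$ branches. If $\lambda_{n+1}<t/6$, at least half of the left or half of the right eigenvalues are below $t$. Consequently, $\Pr(\lambda_n<t)\le f\le1/32$ implies
\[
\Pr(\lambda_{n+1}<t/6)\le2^{b+1}f^{b/2}\le f^2 .
\]
Applying this over the last $j=\lceil\sqrt n\,\rceil$ levels gives
\[
\Pr\big(\lambda_n<6^{-j}w_{n-j}/2\big)\le32^{-2^j}.
\]
For large $n$ this probability is less than half of $\E S_x\ge cb^{-2n}$. Since $\omega_x\ge\lambda_n^L/3$ and $S_x\le1$, we obtain
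\[
\frac{\E S_x\omega_x}{\E S_x}\ge\frac{6^{-j}w_{n-j}}{12}\ge c\,6^{-\sqrt n}\,[1-o(1)]^n .
\]
The remainder in eq.~(\ref{lin}) is $O(m^24^mb^{-3m})$, because $r_0=n$ in eq.~(\ref{delta}). For large $b$ it is negligible compared with $2^{-n}A_{n+1}$. Dividing the upper bound by the lower one gives eq.~(\ref{loss}).

After the return to $T_h$, all the pairs $(T_k,H_k)$ are those which define $M_0$. The law $\nu$ is then the same, and $|M-M_0|\le C\delta/\epsilon$. This is negligible compared with $M_0$, which proves Result 3.\\

Two further protocols give predictions which can be tested. In the first (P2 in table~\ref{prot}), the sample returns from a stop of rank $n$ at $T$ and is held at $T_h$ for a stop of rank $r\le n$. Equation~(\ref{irm}) gives
\begin{equation}
M/M_0\to R_n(T)/R_r(T).
\label{rule}
\end{equation}
For a broad distribution this increases strictly with $r$ and reaches one at $r=n$. The magnetisation thus grows with time at constant temperature and in zero field. That recovery requires the same length scale as the loss was anticipated in ref.~\cite{ylb}. Equation~(\ref{rule}) fixes the entire regrowth from the decay measured at $T$, with no free parameter, when times of equal rank are compared.

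In the second protocol, field stops of ranks $n+s,\dots,n+1$ are made in turn at $s$ different temperatures, and the remanence is read with stops of rank $n$. In eq.~(\ref{W}) the factors with $l>n$ lie in $[\frac12,1]$ and do not depend on the reading temperature. The curve is therefore a sum of $s$ functions of the form (\ref{R}), each centred on one stop and carrying the sign of its field. The field strengths can be chosen to equalise the heights, and for large $n$ the peaks separate. The magnetisation then reverses in zero field, and reversibly, according to any prescribed sequence of signs.

These results offer an interpretation of the measurements of ref.~\cite{mhn}. The field polarises a slow spin according to the net moment $\mu_x$ of the faster spins which it carries at $T_h$. At another temperature the faster spins rearrange, and the new moment $\tilde\mu_x$ is only weakly correlated with $\mu_x$. The magnetisation is hidden, but the polarisation of the slow spins is intact. Slower cooling involves more levels and hides more of the signal, which is still recovered at $T_h$, as in Cu(Mn). When only the lowest level follows the temperature, $M$ varies solely through the smooth factor $q$. This corresponds to the weakly temperature-dependent plateau.

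The spins here are Ising spins, so a Dzyaloshinsky-Moriya interaction is not necessary for recovery. A maximum need not be visible, however. Close to $T_h$, eq.~(\ref{R}) has the one-sided slopes
\[
\partial_T\ln q(T,T_h)\big|_{T_h}\pm\frac{\kappa}{\pi}\,\frac{\Lambda^{n-1}-1}{\Lambda-1},
\]
with the upper sign below $T_h$. The first term is negative, and a cusped maximum appears when the second outweighs it. For $\pm J$ bonds $\kappa=0$, and $R_n$ decreases smoothly through $T_h$. Whether a small value of $\kappa L^\zeta$ explains the smooth Ising and XY curves of ref.~\cite{dim} is not decided by our calculation.

The proofs require a large $b$. They do not cover $b=4$, the usual approximation to three dimensions, nor the plain cubic lattice or Heisenberg spins, and the exponents need not be those of Cu(Mn). The time scales in eq.~(\ref{rank}) are far more widely separated than in the laboratory. In particular, irreversible fading occurs here through a stop of rank above $n$, whereas in the experiments a modest heating above $T_h$ is enough. The amplitudes $A_k$, which cancel in $M/M_0$, have only been bounded.\\

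\textbf{Conclusion.} - The weak-field magnetisation of a hierarchical spin glass has been derived from single-spin dynamics for sequences of temperature and field stops. It consists of a relaxational and a frozen-in part. The latter is a stored polarisation multiplied by one explicit factor for each shorter length scale.

The main consequence is that the directional memory found in Cu(Mn) follows from random exchange alone in this model. The remanence can be lost almost entirely and still be recovered in full. For large branching number the recovery peak has the universal shape (\ref{Psi}), and its width measures the length scale which follows the temperature. The regrowth rule (\ref{rule}) and the sequence of peaks with chosen signs can be looked for with existing magnetometers.

\begin{table*}
\caption{The IRM procedures. Each begins with a field stop of rank $m$ at $T_h$. The later stops, written (temperature, rank), are made in zero field, with $r\le n<m$. The last column follows from eq.~(\ref{irm}).}
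\label{prot}
\begin{center}
\begin{tabular}{c|l|l|c}
Procedure & Zero-field stops & Quantity measured & $\lim_{b\to\infty}M/M_0$\\
\hline
P0 & $(T_h,n)$ & reference $M_0$ & 1\\
P1 & $(T_h,n)\to(T,r)$ & loss & $R_r(T)$\\
P2 & $(T_h,n)\to(T,n)\to(T_h,r)$ & regrowth & $R_n(T)/R_r(T)$\\
P3 & $(T_h,n)\to$ any stops of rank $\le n\to(T_h,n)$ & recovery & 1
\end{tabular}
\end{center}
\end{table*}

\end{document}
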